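\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{const}{Construction}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\rsat}{sat^*}

\title{Proper rainbow saturation numbers can be much smaller than saturation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{proper rainbow saturation number} $\rsat(n,H)$ is the least number of edges in an $n$-vertex graph that is edge-maximal subject to having a proper edge-coloring with no rainbow copy of $H$. Bushaw, Johnston, and Rombach asked whether it can be smaller than the ordinary saturation number $\sat(n,H)$. We show that it can, by a factor linear in $|V(H)|$, which is the largest possible order for connected $H$. In the other direction, we give graphs for which $\sat(n,H)$ is bounded while $\rsat(n,H)$ is linear in $n$, answering a question of Lane and Morrison. Finally, we prove that $\frac32n-8\le \rsat(n,C_k)\le\frac74n+O(k^4)$ for all $k\ge 11$. The best previous upper bound was about $kn/2$.
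\end{abstract}

\section{Introduction}

If we forbid only the rainbow copies of a graph $H$, can a saturated graph become sparser? Recall that a graph is \emph{$H$-saturated} if it is edge-maximal among the $H$-free graphs on its vertex set. The largest and smallest sizes of such a graph on $n$ vertices are the Tur\'an number $\ex(n,H)$ and the \emph{saturation number} $\sat(n,H)$. Erd\H{o}s, Hajnal, and Moon \cite{EHM} determined the latter for cliques. K\'aszonyi and Tuza \cite{KT} proved a general bound which gives $\sat(n,H)\le |V(H)|\,n$ for large $n$, and showed that $\sat(n,H)$ is bounded exactly when $H$ has an isolated edge.

An edge-coloring is \emph{proper} if each color class is a matching, and a subgraph is \emph{rainbow} if no two of its edges share a color. A graph is \emph{(properly) rainbow $H$-saturated} if it has a proper edge-coloring with no rainbow copy of $H$, and it loses this property whenever an edge is added. The largest size of such a graph on $n$ vertices is the rainbow Tur\'an number $\ex^*(n,H)$ of Keevash, Mubayi, Sudakov, and Verstra\"ete \cite{KMSV}. The smallest size is the \emph{proper rainbow saturation number} $\rsat(n,H)$, introduced by Bushaw, Johnston, and Rombach \cite{BJR}.

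The inequality $\ex(n,H)\le \ex^*(n,H)$ is immediate. Bushaw, Johnston, and Rombach asked whether its analogue for saturation can fail, that is, whether some graph $H$ has $\rsat(n,H)<\sat(n,H)$. The question was raised again by Halfpap, Lidick\'y, and Masa\v{r}\'ik \cite{HLM}. The asymptotics of $\rsat(n,H)$ have been found for $P_4$ \cite{BJR}, for $C_4$ \cite{HLM}, for $K_4$ by Baker et al.\ \cite{Baker}, and for longer paths in \cite{Baker} and by Lane and Morrison \cite{LMtrees}. In each of these cases the rainbow parameter is the larger one.

Our main result answers the question. Let $H_r$ be the graph on $r+2$ vertices obtained from $K_r$ by subdividing one edge and attaching a pendant edge to the new vertex.

\begin{thm}\label{thm:main}
For every fixed $r\ge 7$, we have
\[
\rsat(n,H_r)=2n+O(1),\qquad\text{whereas}\qquad \frac{r-3}{2}\,n-O(1)\le \sat(n,H_r)\le \frac r2\,n .
\]
\end{thm}

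Thus the ten-vertex graph $H_8$ has $\rsat(n,H_8)<\sat(n,H_8)$ for all large $n$, and the ratio $\sat(n,H)/\rsat(n,H)$ can be as large as $(|V(H)|-5)/4-o(1)$. This order of magnitude is best possible for graphs with no isolated edge. Indeed, such graphs have $\rsat(n,H)\ge\lfloor n/2\rfloor$ \cite{LM}, so the ratio is at most $(2+o(1))|V(H)|$.

Lane and Morrison \cite{LM} asked whether an isolated edge in $H$ forces $\rsat(n,H)$ to be bounded, and confirmed this for matchings, $K_3\cup K_2$, and $K_{1,k}\cup K_2$. Qiu, Lu, Pan, and Xu \cite{QLPX} recently proved the corresponding statement for a different rainbow saturation number, in which the coloring is fixed and need not be proper. For proper rainbow saturation the answer is negative.

\begin{thm}\label{thm:isolated}
If $r$ is sufficiently large, then $\rsat(n,K_r\cup K_2)=\rsat(n,K_r)$ for all $n$. In particular,
\[
\rsat(n,K_r\cup K_2)\ge (r-1)n-O(1),\qquad\text{whereas}\qquad \sat(n,K_r\cup K_2)=O(1).
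\]
\end{thm}

Finally, we turn to the problem, also posed in \cite{BJR}, of determining $\rsat(n,C_k)$. For long cycles the best upper bound was $\frac{k-1}{2}n+O(1)$, proved for odd $k$ in \cite{Baker} and for all $k\ge9$ in \cite{LM}, while the coefficients in the known lower bounds tend to $1$ as $k$ grows. We show that the true coefficient does not grow with $k$, and we locate it within a factor of $7/6$.

\begin{thm}\label{thm:cycles}
For all $k\ge 11$ and all $n$, we have
\[
\frac32n-8\le \rsat(n,C_k)\le \frac74n+O(k^4).
\]
The lower bound holds with $C_k$ replaced by any $2$-connected graph on at least four vertices.
\end{thm}

For comparison, $\rsat(n,C_4)=\frac{11}{6}n+o(n)$ \cite{HLM}, so long cycles need fewer edges than $C_4$ does. The lower bound contrasts with the estimate $\sat(n,C_k)=n+n/k+O(n/k^2+k^2)$ of F\"uredi and Kim \cite{FK}. We do not determine the exact coefficient for long cycles.

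We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, Theorem~\ref{thm:isolated} in Section~\ref{sec:isolated}, and Theorem~\ref{thm:cycles} in Section~\ref{sec:cycles}. The three sections can be read independently.

\subsection{Notation and Preliminary Definitions}

We write $N(v)$ and $d(v)$ for the neighborhood and degree of a vertex, $e(G)$ for the number of edges of $G$, and $G\vee G'$ and $G\cup G'$ for the join and the disjoint union. For a vertex set $Q$, we abbreviate $Q\cup\{z\}$ and $Q\setminus\{z\}$ to $Q+z$ and $Q-z$. The \emph{length} of a path is its number of edges. Terms $O(1)$ may depend on the forbidden graph, while the constant in $O(k^4)$ is absolute.

An edge-coloring is \emph{$H$-good} if it is proper and has no rainbow copy of $H$. Its restriction to any subgraph is again $H$-good. A color is \emph{new} if it has not been used so far.

Our upper bounds on $\rsat$ do not exhibit a saturated graph. They use the following completion argument, which goes back to \cite{KT} and is applied to rainbow saturation in \cite{BJR,LM}.

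\begin{obs}\label{obs:seed}
Let $G_0$ be an $n$-vertex graph with an $H$-good coloring. Suppose that every graph $G\supseteq G_0$ on the same vertex set that has an $H$-good coloring satisfies $e(G)\le m$. Then $\rsat(n,H)\le m$.
\end{obs}

\begin{proof}
An edge-maximal such $G$ is rainbow $H$-saturated.
\end{proof}

\section{Subdivided cliques}\label{sec:main}

Fix $r\ge7$ throughout this section.

\begin{defn}
A \emph{near-clique} in a graph is a set $Q$ of $r$ vertices, two of which are designated as \emph{roots}, such that every pair in $Q$ other than the pair of roots is an edge. The roots may or may not be adjacent. A vertex outside $Q$ is \emph{attached} to $Q$ if it is adjacent to both roots.
\end{defn}

A copy of $H_r$ is given by a near-clique $Q$, a vertex $v$ attached to $Q$, and an edge $vu$ with $u\notin Q$. Hence, in an $H_r$-free graph,
\begin{equation}\label{eq:free}
\text{if $v$ is attached to a near-clique $Q$, then $N(v)\subseteq Q$.}
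\end{equation}

The idea behind Theorem~\ref{thm:main} is as follows. In a sparse saturated graph, many vertices $x$ of small degree are attached to a near-clique $Q$. To prevent the addition of an edge from $x$ to $w\in Q$, we need a second near-clique that avoids $w$. Without colors, these overlapping near-cliques always contain a copy of $H_r$. With colors, we can force each near-clique to be rainbow while every such copy repeats a color.

\subsection{Lower bounds}

\begin{obs}\label{obs:pair}
Let $x$ and $y$ be nonadjacent vertices of degree at most $r-4$ in a graph $G$. If $G+xy$ has a copy of $H_r$ containing $xy$, then $x$ or $y$ is attached to a near-clique of $G$.
\end{obs}

\begin{proof}
Every vertex of a near-clique has degree at least $r-2$, so the near-clique of the copy avoids $x$ and $y$. Therefore $xy$ is the pendant edge of the copy.
\end{proof}

\begin{lem}\label{lem:attached}
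In an $H_r$-saturated graph $G$, no vertex of degree at most $r-4$ is attached to a near-clique.
\end{lem}

\begin{proof}
Suppose that $d(x)\le r-4$ and that $x$ is attached to a near-clique $Q$ with roots $a,b$. Then $N(x)\subseteq Q$. The vertex $x$ lies in no near-clique, even after one edge is added to $G$. By \eqref{eq:free}, it follows that
\begin{equation}\label{eq:nbr}
\text{no neighbor of $x$ is attached to a near-clique of $G$.}
\end{equation}
Let $W=Q\setminus N(x)$. Then $|W|\ge4$. Since $a,b\notin W$, each vertex of $W$ is adjacent to all other vertices of $Q$.

\begin{claim}\label{cl:W}
Every $w\in W$ is attached to a near-clique of $G$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:W}]
Take a copy of $H_r$ in $G+xw$, with near-clique $Q'$, attached vertex $v$, and leaf $u$. As $x\notin Q'$, the set $Q'$ is a near-clique of $G$, and the edge $xw$ is incident to $v$. If $v=w$, we are done. If $v=x$ and $u=w$, then the roots of $Q'$ lie in $N(x)\subseteq Q$, so $w$ is attached to $Q'$.

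In the remaining case, $v=x$, the roots of $Q'$ are $w$ and some $y\in N(x)$, and $u\in N(x)\setminus Q'$. Now $u$ is adjacent to $w$, so by \eqref{eq:nbr} it is not adjacent to $y$. Hence $\{u,y\}=\{a,b\}$. Each vertex of $Q\setminus\{a,b,w\}$ is adjacent to $w$, $y$, and $u$, and so belongs to $Q'$ by \eqref{eq:free}. Thus $u$ has at least two neighbors in $Q'$. But $Q'$ is a clique, since $wy\in E(G)$, and so we may take two neighbors of $u$ as its roots. This contradicts \eqref{eq:nbr}.
\end{proof}

By \eqref{eq:free}, a near-clique to which $w\in W$ is attached has the form $Q-w+z_w$ with $z_w\notin Q$, and $z_w$ is the only possible neighbor of $w$ outside $Q$. Fix $w_1\in W$ and put $z=z_{w_1}$. The vertex $z$ has at most one non-neighbor in $Q-w_1$, so it is adjacent to two further vertices $w_2,w_3\in W$. Then $z_{w_2}=z_{w_3}=z$, and so each of the three sets $Q+z-w_i$ spans at most one non-edge.

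A non-edge in $Q+z$ either equals $ab$ or contains $z$, so it contains at most one of $w_1,w_2,w_3$. If there were two such non-edges, both would survive the deletion of some $w_i$. Hence $Q+z$ spans at most one non-edge. If $Q+z-a$ is a clique, choose two neighbors of $a$ as its roots. Otherwise, choose the ends of its unique non-edge, both of which are adjacent to $a$. In either case $a$ is attached to $Q+z-a$, contradicting \eqref{eq:nbr}.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\sat(n,H_r)\ge\frac{r-3}{2}(n-r+3)$ and $\rsat(n,H_r)\ge 2n-8$.
\end{prop}

\begin{proof}
In an $H_r$-saturated graph, the vertices of degree at most $r-4$ form a clique by Observation~\ref{obs:pair} and Lemma~\ref{lem:attached}. So there are at most $r-3$ of them, which gives the first bound.

Now let $G$ be rainbow $H_r$-saturated. Giving a missing edge $xy$ a new color shows that $G+xy$ has a copy of $H_r$ containing $xy$. Let $U$ be the union of the near-cliques of $G$. Then $e(G[U])\ge (r-2)|U|/2\ge 2|U|$, and
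\[
e(G)=e(G[U])+\sum_{x\notin U}\Big(|N(x)\cap U|+\tfrac12|N(x)\setminus U|\Big).
\]
The term for $x$ is at least $2$ if $d(x)\ge4$ or if $x$ is attached to a near-clique. The other vertices outside $U$ have degree at most $3\le r-4$ and form a clique by Observation~\ref{obs:pair}. So there are at most four of them, and $e(G)\ge2(n-4)$.
\end{proof}

\subsection{Forcing a coloring}

We next show that any proper coloring of any graph can be forced by adding further vertices. We use an analogue of the \emph{signal senders} that Burr, Erd\H{o}s, and Lov\'asz \cite{BEL} introduced in Ramsey theory. The first step combines a parity argument with the analysis of the common neighborhood of an edge that Baker et al.\ \cite{Baker} used for $K_4$.

\begin{const}\label{con:X}
Let $T$ consist of a $7$-cycle $s_0s_1\cdots s_6$, the chords $s_1s_4$, $s_2s_5$, $s_3s_6$, and a pendant edge $s_0p$. Let $X=K_2\vee T$, where the $K_2$ has vertices $x$ and $y$.
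\end{const}

\begin{lem}\label{lem:X}
The graph $X$ has a $K_4$-good coloring, and every $K_4$-good coloring $c$ of $X$ satisfies $c(xy)=c(s_0p)$.
\end{lem}

\begin{proof}
Since $T$ is triangle-free, the copies of $K_4$ in $X$ are the sets $\{x,y,s,t\}$ with $st\in E(T)$. Under a proper coloring $c$, such a copy fails to be rainbow exactly when
\begin{equation}\label{eq:three}
c(st)=c(xy),\qquad c(xt)=c(ys),\qquad\text{or}\qquad c(yt)=c(xs).
\end{equation}
Give color $0$ to $xy$, to $s_0p$, and to the three chords. For $0\le i\le 6$, give color $i+1$ to $xs_i$ and $ys_{i+1}$, with subscripts modulo $7$. Give all other edges distinct new colors. This coloring is proper and satisfies \eqref{eq:three} for every edge of $T$.

Now let $c$ be any $K_4$-good coloring, and let $s$ be one of $s_0,\dots,s_6$. By properness, each equation in \eqref{eq:three} holds for at most one of the three neighbors $t$ of $s$ in $T$. So each holds for exactly one. The edges of $T$ with color $c(xy)$ therefore form a matching that covers $s_0,\dots,s_6$. As seven is odd, this matching also covers $p$.
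\end{proof}

\begin{lem}\label{lem:sender}
There is a graph $S$ with two vertex-disjoint edges $e$ and $f$, called its \emph{signal edges}, such that
\begin{enumerate}
\item[(S1)] every $H_r$-good coloring $c$ of $S$ has $c(e)=c(f)$;
\item[(S2)] $S$ has a $K_{r-1}$-good coloring in which $e$ and $f$ have the same color;
\item[(S3)] no edge of $S$ joins an end of $e$ to an end of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y=X\vee M$, where $M$ is the complete $(r-5)$-partite graph with parts of size $(r+2)^3$. Every copy of $K_{r-1}$ in $Y$ has at least four vertices in $X$. Hence a $K_4$-good coloring of $X$, extended by distinct new colors, is a $K_{r-1}$-good coloring of $Y$.

Next, consider a proper coloring of $Y$ in which $X$ has a rainbow $K_4$. As in \cite{BJR,Baker}, we enlarge this $K_4$ greedily, keeping the induced subgraph rainbow. Suppose that the current set has at most $r+1$ vertices. By properness, at most $(r+1)\binom{r+1}{2}$ other vertices are joined to it by an edge whose color appears inside it. So we can add a vertex from any part of $M$ that we wish. Add three vertices $a,b,u$ from the first part, two vertices $v,v'$ from the second, and one vertex from each of the other $r-7$ parts. The $r$ vertices other than $u$ and $v$ form a near-clique with roots $a,b$, and $v$ is adjacent to $a$, $b$, and $u$. This gives a rainbow copy of $H_r$.

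It follows that every $H_r$-good coloring of $Y$ is $K_4$-good on $X$. By Lemma~\ref{lem:X}, it gives $xy$ and $s_0p$ the same color.

Form $S$ from two copies of $Y$ by identifying their copies of the edge $s_0p$, and let $e$ and $f$ be the two copies of $xy$. Then (S1) and (S3) hold. For (S2), give the two copies of $Y$ the colorings from the first paragraph, renamed so that their only common color is that of $s_0p$. The result is proper, and every clique of $S$ lies in one copy of $Y$.
\end{proof}

\begin{lem}\label{lem:force}
Let $\varphi$ be a proper edge-coloring of a graph $F$. Then $F$ is an induced subgraph of a graph $F^+$ with the following properties.
\begin{enumerate}
\item[(1)] Every $H_r$-good coloring of $F^+$ agrees with $\varphi$ on $F$, up to renaming the colors.
\item[(2)] No vertex outside $F$ is adjacent to two nonadjacent vertices of $F$.
\item[(3)] The coloring $\varphi$ extends to a proper coloring of $F^+$ in which every rainbow $K_{r-1}$ lies in $F$.
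\end{enumerate}
\end{lem}

\begin{proof}
Take a star, disjoint from $F$, with one edge $g_\gamma$ for each color $\gamma$ of $\varphi$. For every $e\in E(F)$, add a copy $S_e$ of $S$ whose signal edges are $e$ and $g_{\varphi(e)}$. Its other vertices are new, and we call them \emph{internal}. Let $F^+$ be the resulting graph. By (S3), there are no edges between $F$ and the star, and $F$ and each $S_e$ are induced subgraphs of $F^+$.

In an $H_r$-good coloring, $e$ has the same color as $g_{\varphi(e)}$ by (S1), and the edges of the star have distinct colors. This proves (1). The only possible neighbors in $F$ of an internal vertex of $S_e$ are the ends of $e$, which proves (2).

For (3), color each $S_e$ as in (S2), using $\varphi(e)$ as the color of its signal edges and making all its other colors new. An edge of $S_e$ that meets a signal edge in one vertex has a color used only in $S_e$, so the combined coloring is proper. A copy of $K_{r-1}$ that does not lie in $F$ contains an internal vertex of some $S_e$. It then lies in $S_e$, and so it is not rainbow.
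\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{const}\label{con:main}
Let $I_0,I_1,I_2$ be disjoint cliques on $r-2$ vertices each, with subscripts taken modulo $3$. Form $F$ by joining two nonadjacent vertices $a$ and $b$ to all of $I_0\cup I_1\cup I_2$. Let $F_i$ be the subgraph of $F$ induced by $I_i\cup\{a,b\}$.

Define a coloring $\varphi$ of $F$ as follows. Give all edges inside the three cliques distinct colors. Among the colors inside $I_i$, choose disjoint sets $A_i$ and $B_i$ of size $r-2$. This is possible because $\binom{r-2}{2}\ge2(r-2)$. Color the edges from $a$ to $I_i$ bijectively with $A_{i+1}$, and the edges from $b$ to $I_i$ bijectively with $B_{i+2}$. The coloring $\varphi$ is proper.

Let $F^+$ be given by Lemma~\ref{lem:force}. For $n\ge|V(F^+)|$, obtain $G_0$ from $F^+$ by adding a set $L$ of $n-|V(F^+)|$ vertices, each adjacent to $a$ and $b$ only.
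\end{const}

We use three properties of $\varphi$.
\begin{enumerate}
\item[(F1)] Each $F_i$ is rainbow.
\item[(F2)] No color appears on all of $F_0,F_1,F_2$. Indeed, these graphs are edge-disjoint, and each color is used at most twice.
\item[(F3)] If $w\in I_j$ and $i\ne j$, then $\varphi(aw)$ or $\varphi(bw)$ appears on $F_i$.
\end{enumerate}

\begin{prop}\label{prop:upper}
The graph $G_0$ of Construction~\ref{con:main} has an $H_r$-good coloring. Moreover, every graph $G\supseteq G_0$ on the same vertex set that has an $H_r$-good coloring has at most $2n+O(1)$ edges.
\end{prop}

\begin{proof}
Color $F^+$ as in Lemma~\ref{lem:force}(3), and give the edges at $L$ distinct new colors. Suppose that there is a rainbow copy of $H_r$, with near-clique $Q$ and attached vertex $v$. Deleting either root from $Q$ leaves a rainbow $K_{r-1}$. These two cliques avoid $L$, so they lie in $F$. The $(r-1)$-cliques of $F$ are the sets $I_i+a$ and $I_i+b$, and our two cliques share $r-2$ vertices. Hence $Q=V(F_i)$ for some $i$, with roots $a$ and $b$.

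The vertex $v$ is a common neighbor of $a$ and $b$ with degree at least $3$. So $v\notin L$, and by Lemma~\ref{lem:force}(2) we have $v\in I_j$ for some $j\ne i$. By (F3), the copy repeats a color. This contradiction proves the first statement.

Now let $c$ be an $H_r$-good coloring of $G\supseteq G_0$. By Lemma~\ref{lem:force}(1), properties (F1) and (F2) hold for $c$. Let $P$ be the set of colors that $c$ uses on $E(F)$, and let
\[
L'=\{x\in L: c(ax)\notin P\text{ and }c(bx)\notin P\}.
\]
By properness, $|L\setminus L'|\le 2|P|$.

Suppose that $xy\in E(G)$ with $x\in L'$ and $y\notin\{a,b\}$. For each $i$ with $y\notin I_i$, the graph $F_i$ and the edges $xa,xb,xy$ form a copy of $H_r$. This copy is not rainbow, so (F1) and the definition of $L'$ imply that $c(xy)$ appears on $F_i$. In particular, $c(xy)\in P$. By (F2), we also have $y\in I_0\cup I_1\cup I_2$. By properness, there are at most $3(r-2)|P|$ such edges $xy$ in total. Therefore
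\[
e(G)\le 2|L'|+3(r-2)|P|+\binom{|V(F^+)|+2|P|}{2}\le 2n+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lower} gives both lower bounds. Proposition~\ref{prop:upper} and Observation~\ref{obs:seed} give $\rsat(n,H_r)\le 2n+O(1)$. Finally, consider an $n$-vertex disjoint union of copies of $K_{r+1}$ and at most one smaller clique. It is $H_r$-free. Every missing edge has an end in a copy of $K_{r+1}$, so adding that edge creates a copy of $H_r$. Hence $\sat(n,H_r)\le rn/2$.
\end{proof}

\section{Cliques with an isolated edge}\label{sec:isolated}

Theorem~\ref{thm:isolated} follows quickly from Alon's lower bound on the degree anti-Ramsey numbers of cliques.

\begin{thm}[Alon \cite{Alon}]\label{thm:alon}
There is a constant $\varepsilon>0$ such that, for all sufficiently large $s$, every graph with maximum degree at most $\varepsilon s^3/\log s$ has a $K_s$-good coloring.
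\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:isolated}]
Put $s=\lceil r/2\rceil$, and take $r$ large enough that Theorem~\ref{thm:alon} applies and $\binom r2\le\varepsilon s^3/\log s$. We show that a graph $G$ has a $(K_r\cup K_2)$-good coloring if and only if it has a $K_r$-good coloring. The two notions of rainbow saturation then coincide.

Every $K_r$-good coloring is $(K_r\cup K_2)$-good. Conversely, let $c$ be a $(K_r\cup K_2)$-good coloring of $G$. We may assume that $c$ has a rainbow $K_r$, say on the vertex set $Q$. Every edge of $G-Q$ has one of the $\binom r2$ colors of this clique. So the disjoint union $G[Q]\cup(G-Q)$ has maximum degree at most $\binom r2$. Give it a $K_s$-good coloring, and give the edges between $Q$ and $V(G)\setminus Q$ distinct new colors. Every copy of $K_r$ in $G$ has at least $s$ vertices inside $Q$ or at least $s$ vertices outside $Q$, so none is rainbow.

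The last assertion of the theorem follows from the bound $\rsat(n,K_r)\ge(r-1)n-O(1)$ of \cite{BJR} (see \cite[Proposition 2.4]{Baker} for a corrected proof) and from the theorem of K\'aszonyi and Tuza \cite{KT} on isolated edges.
\end{proof}

\section{Cycles}\label{sec:cycles}

\subsection{The upper bound}

Fix $k\ge11$. Our construction has a core of bounded size which forbids short rainbow paths between three special vertices. We then join these vertices by many short paths, arranged so that their colors leave no room for further edges.

To form a \emph{chain of length $\ell$} from $h$ to $h'$, take a path $v_0v_1\cdots v_\ell$ with $v_0=h$ and $v_\ell=h'$. Replace each internal vertex $v_i$ with $i\equiv \ell-1\pmod 2$ by an independent set of $2k$ \emph{twins}, each adjacent to $v_{i-1}$ and $v_{i+1}$. If $\ell$ is even, every edge of the chain meets a twin. If $\ell$ is odd, the only exception is the \emph{first edge} $v_0v_1$. Within a chain, every cycle has length $4$, and every path from $h$ to $h'$ has length $\ell$.

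\begin{const}\label{con:cycle}
Take three vertices $h_0,h_1,h_2$, called \emph{hubs}. For all $i<j$ and all $\ell\in\{k-5,k-4,k-3,k-2\}$, add seven chains of length $\ell$ from $h_i$ to $h_j$, with all chains disjoint except at hubs. This graph is the \emph{core}, and it has $n_0=O(k^2)$ vertices.

For $n\ge n_0$, put $t=\lfloor (n-n_0)/4\rfloor$. For $1\le i\le t$, add four new vertices $x_i,y_i,x_{-i},y_{-i}$, the paths
\[
h_0\,x_i\,y_i\,h_1\qquad\text{and}\qquad h_0\,x_{-i}\,y_{-i}\,h_2,
\]
and the edge $x_ix_{-i}$. Finally, add at most three isolated vertices to obtain an $n$-vertex graph $G_0$.
\end{const}

For $i\in\{\pm1,\dots,\pm t\}$, we call $\{x_i,y_i\}$ \emph{pair $i$}. Let $L$ be the union of the pairs. For $z\in L$, let $\bar z$ be the other vertex in its pair, and let $h(z)$ be the hub adjacent to $z$ in $G_0$. Note that $h(z)\ne h(\bar z)$.

\begin{lem}\label{lem:cyclegood}
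The graph $G_0$ of Construction~\ref{con:cycle} has a $C_k$-good coloring.
\end{lem}

\begin{proof}
For each $i\in\{\pm1,\dots,\pm t\}$, give color $i$ to the two edges from pair $i$ to the hubs, and give color $-i$ to $x_iy_i$. Give all other edges distinct new colors. This coloring is proper.

Consider a path between distinct hubs whose interior lies in $L$. One of its ends is $h_1$ or $h_2$, so we may assume that it finishes with $x_i\,y_i\,h(y_i)$ for some $i$. These last two edges have colors $-i$ and $i$. The first edge of the path is a third edge, which joins a hub to pair $i$ or pair $-i$. So the path is not rainbow.

A cycle of $G_0$ with at most one hub has length at most $5$. A cycle with at least two hubs splits at its hubs into at least two paths, each of which runs through a chain or through $L$. If the cycle is rainbow, then all of these paths run through chains, and its length is at least $2(k-5)>k$.
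\end{proof}

\begin{lem}\label{lem:short}
Let $c$ be a $C_k$-good coloring of a graph that contains the core. Let $P$ be a path between distinct hubs, of length $\lambda\in\{2,3,4,5\}$, with at most one internal vertex in the core. Then $P$ is not rainbow.
\end{lem}

\begin{proof}
Suppose that $P$ is rainbow, and consider the seven chains of length $k-\lambda$ between its ends. At most one of them contains an internal vertex of $P$. If $k-\lambda$ is odd, then their first edges share a vertex, so at most five of these edges have a color that appears on $P$. Choose a chain with neither defect.

Start with $P$, together with the first edge of this chain if $k-\lambda$ is odd. We add one twin from each set of twins in turn, along with its two edges. Before each step at most $k-2$ colors are in use, so by properness at most $2(k-2)$ of the $2k$ twins have one of these colors on one of their two edges. Choosing any other twin keeps the subgraph rainbow. We end with a rainbow $C_k$, a contradiction.
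\end{proof}

\begin{prop}\label{prop:cycleupper}
For all $k\ge11$ and all $n$, we have $\rsat(n,C_k)\le\frac74n+O(k^4)$.
\end{prop}

\begin{proof}
This is trivial if $n<n_0$. Otherwise, by Observation~\ref{obs:seed} and Lemma~\ref{lem:cyclegood}, it suffices to bound $e(G)$ when $G\supseteq G_0$ has the same vertex set and has a $C_k$-good coloring $c$. We apply Lemma~\ref{lem:short} repeatedly.

A path of length $2$ is always rainbow, so no vertex of $L$ is adjacent to two hubs. The path $h_0\,x_i\,y_i\,h(y_i)$ is not rainbow, so its first and last edges have the same color, say $\alpha_i$. The colors $\alpha_i$ are distinct, because they all appear at $h_0$. Put $\beta_i=c(x_iy_i)$.

\begin{claim}\label{cl:L}
We have $G[L]=G_0[L]$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:L}]
Let $zz'\in E(G)$, with $z$ in pair $i$ and $z'$ in pair $j\ne i$. Then $h(z)=h(z')$, since otherwise $h(z)\,z\,z'\,h(z')$ is a rainbow path. The path $h(z)\,z\,z'\,\bar z'\,h(\bar z')$ therefore joins distinct hubs. Its colors are $\alpha_i$, $c(zz')$, $\beta_j$, and $\alpha_j$. The last three appear on different edges at $z'$, and $\alpha_i$ differs from both $c(zz')$ and $\alpha_j$. As the path is not rainbow, $\beta_j=\alpha_i$.

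Applied to the edge $x_{-j}x_j$, this argument gives $\beta_j=\alpha_{-j}$. Hence $i=-j$. Since $h(z)=h(z')$, the edge $zz'$ must be $x_{-j}x_j$.
\end{proof}

\begin{claim}\label{cl:eight}
A vertex $w\notin L$ that is not a hub has at most eight neighbors in $L$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:eight}]
Suppose that $w$ has at least nine. Fix one of them, say $z'$ in pair $j$, and put $\gamma=c(wz')$. The colors $\gamma,\alpha_j,\beta_j$ appear on different edges at $z'$. So the paths $w\,z'\,h(z')$ and $w\,z'\,\bar z'\,h(\bar z')$ are rainbow, use only these colors, and end at different hubs.

Among the neighbors $z\in L$ of $w$, at most two lie in pair $j$, at most two have $c(wz)\in\{\alpha_j,\beta_j\}$, and at most four lie in a pair $i$ with $\alpha_i\in\{\gamma,\beta_j\}$. Choose a neighbor $z\in L$ of none of these types. Then the path $h(z)\,z\,w$ avoids the colors $\gamma,\alpha_j,\beta_j$. Extend it by one of the two paths above that does not end at $h(z)$. The result is a rainbow path of length $4$ or $5$ that contradicts Lemma~\ref{lem:short}.
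\end{proof}

Thus exactly $7t$ edges of $G$ lie inside $L$ or join $L$ to a hub. There are at most $n_0+3$ vertices outside $L$, so
\[
e(G)\le 7t+8(n_0+3)+\binom{n_0+3}{2}\le\frac74n+O(k^4).\qedhere
\]
\end{proof}

\subsection{The lower bound}

A \emph{matching cut} of a multigraph is a partition of its vertices into two nonempty \emph{sides} such that the edges between the sides, called \emph{cut edges}, form a (possibly empty) matching. A vertex is \emph{free} if it meets no cut edge. A side is \emph{loose} if it contains a free vertex or induces a forest, where two parallel edges count as a cycle.

Farley and Proskurowski \cite{FP} proved that every graph with $n$ vertices and fewer than $3(n-1)/2$ edges has a matching cut. We need some control over the sides. The proof of the following refinement uses reductions of the kind found in \cite{FP,BFP}.

\begin{lem}\label{lem:cut}
Every loopless multigraph $G$ with $n\ge1$ vertices and fewer than $3(n-1)/2$ edges has a matching cut in which both sides are loose.
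\end{lem}

\begin{proof}
Let $G$ be a counterexample with $n$ minimum. Then $n\ge2$ and $G$ is connected. In each of the first three steps below, we decrease the number of vertices by some $j\ge1$ and the number of edges by at least $3j/2$. The smaller multigraph has a matching cut with loose sides, and we extend this cut to $G$ to get a contradiction.

\emph{Step 1: $G$ is simple and triangle-free.} Otherwise, let $Z$ be the vertex set of two parallel edges or of a triangle. Contract $Z$ to one vertex, deleting loops but keeping parallel edges. Extend the cut by placing all of $Z$ on the side of that vertex. At most one cut edge meets $Z$, so $Z$ contains a free vertex. The other side is unchanged.

\emph{Step 2: no two vertices of degree $2$ have the same neighbors.} Suppose that $N(z_1)=N(z_2)=\{p,q\}$. Delete $z_1$ and $z_2$, and add the edge $pq$. If $p$ and $q$ are on the same side of the cut, put $z_1$ and $z_2$ there, where they are free. Otherwise, put $z_1$ with $p$ and $z_2$ with $q$. The cut edge $pq$ is then replaced by $z_1q$ and $z_2p$. Each side gains a pendant vertex and keeps its free vertices, so it remains loose.

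\emph{Step 3: no vertex of degree $2$ is adjacent to a vertex of degree $3$.} Suppose that $N(v)=\{u,w\}$ and $N(u)=\{v,x,y\}$. Delete $u$ and $v$, and add the edge $xy$. To extend the cut, put $v$ with $w$. If $x$ or $y$ is on this side, put $u$ there too. Then $v$ is free, the other side is unchanged, and if $xy$ was a cut edge it is replaced by $ux$ or $uy$. Otherwise, put $u$ with $x$ and $y$. The only new cut edge is then $uv$. One side has an edge subdivided and the other gains a pendant vertex, so both remain loose.

\emph{Step 4: $G$ has no leaf and no two adjacent vertices of degree $2$.} Otherwise, by Step 1, these one or two vertices form a side of a matching cut with at most two cut edges. This side induces a tree. The other side has a free vertex or has at most two vertices, so it is also loose.

By Steps 3 and 4, both neighbors of a vertex of degree $2$ have degree at least $4$.

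\emph{Step 5: a vertex $v$ of degree $d\ge4$ has at most $d-2$ neighbors of degree $2$.} Otherwise, let $A$ consist of $v$ and $d-1$ such neighbors. By Steps 1 and 2, the set $A$ induces a star and is a side of a matching cut with $d$ cut edges. The other side $B$ cannot be loose, so it has no free vertex. Hence $|B|=d$ and $n=2d$. At least $d-1$ vertices of $B$ are adjacent to a vertex of degree $2$, and each of them has at least three neighbors in $B$. Therefore
\[
e(G)\ge (d-1)+d+\tfrac32(d-1)\ge\tfrac32(2d-1),
\]
contrary to the hypothesis.

Now give each vertex a charge equal to its degree, and let each vertex of degree $2$ take $\frac12$ from each neighbor. Vertices of degree $2$ or $3$ end with charge $3$. A vertex of degree $d\ge4$ ends with at least $d-\frac{d-2}{2}\ge3$. So $e(G)\ge 3n/2$, a contradiction.
\end{proof}

\begin{prop}\label{prop:cyclelower}
If $H$ is $2$-connected and has at least four vertices, then $\rsat(n,H)\ge\frac32n-8$.
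\end{prop}

\begin{proof}
We may assume that $n\ge6$. Let $G$ be an $n$-vertex rainbow $H$-saturated graph, and fix an $H$-good coloring of $G$.

Given a matching cut of $G$, recolor all cut edges with a single new color. A copy of $H$ that meets both sides uses at least two cut edges, so the coloring remains $H$-good. This has two consequences.
\begin{enumerate}
\item[(a)] Every matching cut of $G$ has a side with no free vertex. Otherwise, we could join free vertices on opposite sides by an edge with the color of the cut. In particular, $G$ is connected.
\item[(b)] If $A$ is a side of a matching cut and $e$ is a non-edge inside $A$, then $G[A]+e$ contains $H$. Otherwise, we could add $e$ in another new color.
\end{enumerate}
By (b), no side induces a tree on three or more vertices, since we could choose $e$ so that the only cycle of $G[A]+e$ is a triangle.

Next, $G$ has at most one leaf. Indeed, two leaves with different neighbors form a side that violates (b). Two leaves with the same neighbor can be joined without creating any new copy of $H$.

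Call an edge \emph{thin} if it lies in no triangle and both of its ends have degree $2$.

\begin{claim}\label{cl:thin}
The graph $G$ has at most five thin edges.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:thin}]
The thin edges lie in the subgraph induced by the vertices of degree $2$, which is a union of paths and cycles. So if there are six of them, then two, say $x_1x_2$ and $y_1y_2$, are disjoint and have no edge between them. Let $A=\{x_1,x_2,y_1,y_2\}$, and let $a_i$ and $b_i$ be the neighbors of $x_i$ and $y_i$ outside $A$. Then $a_1\ne a_2$ and $b_1\ne b_2$. If these four vertices are distinct, then $A$ and the non-edge $x_1y_1$ violate (b). So we may assume that $a_1=b_1$.

Recolor $x_1a_1$, $x_2a_2$, and $y_1y_2$ with one new color, and recolor $y_1b_1$, $y_2b_2$, and $x_1x_2$ with a second. Add the edge $x_1y_1$ in a third new color. This coloring of $G+x_1y_1$ is proper, so it has a rainbow copy $H'$ of $H$. The copy must contain $j\ge1$ vertices of $A$, and at most three of its edges meet $A$.

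Since $H'$ has minimum degree at least $2$ and $A$ now induces a path, at least $2j-(j-1)=j+1$ edges of $H'$ meet $A$. Hence $j\le2$. Each vertex of $A$ has only one neighbor outside $A$. So $H'$ contains exactly two vertices of $A$, the edge between them, and both of their edges leaving $A$. The latter two edges have different colors, so the two vertices are $x_1$ and $y_1$. But then $a_1$ is a cut vertex of $H'$, a contradiction.
\end{proof}

Form a multigraph $G'$ from $G$ by doubling every thin edge and every edge at a leaf. Then $e(G')\le e(G)+6$. Suppose that $e(G')<3(n-1)/2$, and take a cut of $G'$ given by Lemma~\ref{lem:cut}. No doubled edge is a cut edge, and the same partition is a matching cut of $G$ with the same free vertices. By (a), one side has no free vertex, so this side induces a forest in $G'$.

Let $A$ be the vertex set of a component of this forest. Then $A$ is itself a side of a matching cut of $G$, and each of its vertices meets exactly one cut edge. As $A$ induces a tree, $|A|\le2$. If $|A|=1$, then the cut edge at $A$ is an edge at a leaf of $G$. If $|A|=2$, then the edge inside $A$ is thin. In both cases this edge is doubled in $G'$, which is impossible. We conclude that
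\[
e(G)\ge\tfrac32(n-1)-6>\tfrac32n-8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Combine Propositions~\ref{prop:cycleupper} and~\ref{prop:cyclelower}.
\end{proof}

\end{document}
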